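\documentclass{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A cross-ratio bound for codimension-$1$ simplices]{A Cross-Ratio Bound for Codimension-$1$ Simplices and a Short Proof of Bobb's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobb proved that the properly embedded codimension-$1$ simplices of an irreducible divisible domain in $\RP^d$, $d\geq 3$, descend to finitely many disjoint virtual tori, which cut the quotient into pieces with type $d$ cusps. We give a short proof. The simplices cannot accumulate because a certain cross-ratio is bounded, and it is bounded because it is continuous on a compact set of normalized configurations.
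\end{abstract}

\maketitle

\section{Introduction}

An open set $\Omega\subset\RP^d$ is a \textit{properly convex domain} if it is convex and bounded in some affine chart. It is \textit{divisible} if it has a compact quotient by a discrete group $\Gamma$ of projective transformations, which is then said to \textit{divide} $\Omega$. Closed hyperbolic manifolds arise in this way from the ball. Other divisible domains may contain \textit{properly embedded simplices}, that is, open simplices in $\Omega$ with boundary in $\partial\Omega$. These play the part that flats play in non-positive curvature. Following \cite{Bobb}, we call those of dimension $d-1$ \textit{flats}, and write $\F$ for the set of them.

For irreducible divisible domains in dimension $3$, Benoist showed that the flats cover the tori and Klein bottles of the JSJ decomposition of the quotient \cite{Benoist}. The hard point is that flats do not accumulate, and Benoist obtained it from the theory of $3$-manifold groups acting on $\R$-trees. Bobb extended the decomposition to all dimensions \cite{Bobb}. There, accumulation is excluded in three stages. An argument modeled on Schroeder's \cite{Schroeder} shows that a flat bounding a complementary region has a cocompact stabilizer. Alexander duality is then used to show that these flats do not accumulate. Finally, regions foliated by flats are ruled out with Vey's irreducibility theorem.

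We reprove Bobb's theorem, replacing all three stages by one inequality.

\begin{maintheorem}[Bobb]
Suppose $\Gamma$ divides an irreducible properly convex domain $\Omega\subset\RP^d$, with $d\geq3$. Then $\F$ is locally finite in $\Omega$, and so is discrete in the geometric topology. The flats project to finitely many disjoint, embedded, incompressible virtual $(d-1)$-tori in $M=\Gamma\backslash\Omega$. If $\F\neq\emptyset$, then every component of $\Omega\setminus\bigcup\F$, modulo its stabilizer, is a cusped convex projective manifold, all of whose cusps have type $d$.
\end{maintheorem}

We allow $\Gamma$ to have torsion, in which case the statement concerns orbifolds. Apart from elementary convexity and the basic properties of the Hilbert metric, the only result we quote is Benz\'ecri's properness theorem (Theorem \ref{thm:benzecri}).

The closest other work is that of Islam and Zimmer. In \cite{IZ-faces} they prove that triangles are isolated when boundary faces have dimension at most one, which covers the case $d=3$. In \cite[Section 10]{IZ-structure} they prove isolation for any closed invariant family of convex sets whose ideal boundaries are disjoint and contain all boundary segments. They do so by recentering along long geodesics that stay near two members of the family. Their last hypothesis is not available here, but the argument can be adapted to $\F$ using Bobb's lemmas on faces and on the divergence of flats. Our proof of discreteness also recenters with $\Gamma$. However, it involves only finitely many vectors and linear functionals, and it needs no geodesics, distance estimates or theory of faces. Our inequality bounds the linear projection of a boundary segment to a flat. Such projections appear in \cite{Bobb} and \cite{IZ-actions}. In the latter paper, bounds on them are deduced from isolation, whereas we argue in the opposite direction.

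\subsection{Outline of the proof}

We record a flat $F$ by vectors $v_1,\dots,v_d$ over its vertices and supporting functionals $\alpha_1,\dots,\alpha_d$ with $\alpha_i(v_j)=\delta_{ij}$.

\begin{enumerate}
\item A dimension count due to Benz\'ecri shows that \textbf{a segment in $\partial\Omega$ which meets $\partial F$ lies in $\partial F$} (Lemma \ref{lem:incidence}).
\item For all other segments in $\partial\Omega$, with endpoints $[w]$ and $[w']$, \textbf{the cross-ratio $\alpha_1(w)\alpha_2(w')/\alpha_2(w)\alpha_1(w')$ is uniformly bounded} (Proposition \ref{prop:bound}). It would tend to infinity on edges of flats approaching $F$, so \textbf{$\F$ is locally finite} (Corollary \ref{cor:finite}).
\item The stabilizer of $F$ preserves a monomial $x_1^{a_1}\cdots x_d^{a_d}$ with positive exponents, and \textbf{the level sets of this monomial bound the cusps} (Proposition \ref{prop:cusp}).
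\end{enumerate}

\section{Background}

\subsection{Standing notation}

From now on $d\geq3$, the domain $\Omega\subset\RP^d$ is irreducible and divided by $\Gamma$, and $p:\Omega\to M$ is the quotient map. The stabilizer in $\Gamma$ of a set $X$ is $\Gamma_X$. The Hilbert metric $d_\Omega$ is a proper metric inducing the usual topology on $\Omega$, and $\Gamma$ acts properly and by isometries.

Fix a norm on $V=\R^{d+1}$, and let $K\subset V$ be one of the two closed convex cones over $\overline\Omega$. It has non-empty interior and contains no line. \textit{Irreducibility} means that $K$ is not the direct sum of two cones lying in complementary non-zero subspaces. Let $K^*$ be the cone of linear functionals that are non-negative on $K$. Each non-zero element of $K^*$ is positive on $\inter K$, and each vector of $\partial K$ is killed by a non-zero element of $K^*$. For non-zero $w,w'\in K$, the segment of $\overline\Omega$ from $[w]$ to $[w']$ lies in $\partial\Omega$ exactly when $w+w'\in\partial K$.

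\subsection{Benz\'ecri's dimension count}

Topologize the properly convex domains by the Hausdorff distance between their closures.

\begin{theorem}[Benz\'ecri \cite{Benzecri}]\label{thm:benzecri}
The action of $\PGL(d+1,\R)$ on the space of pairs $(\Omega',x)$, where $\Omega'\subset\RP^d$ is a properly convex domain and $x\in\Omega'$, is proper.
\end{theorem}

It follows that a properly convex domain $\Omega'$ which is a limit of projective images $g_n\Omega$ is itself a projective image of $\Omega$. Indeed, fix $x\in\Omega'$, so that $x\in g_n\Omega$ for large $n$. After multiplying $g_n$ on the right by an element of $\Gamma$, we may assume that $g_n^{-1}x$ stays in a compact subset of $\Omega$. Then a subsequence of $g_n$ converges to some $g$, and $g\Omega=\Omega'$.

The next lemma is Benz\'ecri's theorem that $\Omega$ has no angular faces \cite{Benzecri,Benoist}, stated in linear terms. We include the classical rescaling argument.

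\begin{lemma}\label{lem:count}
Let $X\subset K\setminus\{0\}$ and $Y\subset K^*\setminus\{0\}$ be non-empty, and suppose that every element of $Y$ vanishes on $X$. Then $\dim\spn X+\dim\spn Y\leq d$.
\end{lemma}

\begin{proof}
Otherwise $Y$ spans the annihilator of $U=\spn X$. Write $V=U\oplus U'$; both summands are non-zero. Let $A=K\cap U$, and let $A'$ be the closure of the projection of $K$ to $U'$. These cones span $U$ and $U'$. Neither contains a line: for $A'$, this is because the elements of $Y$ are non-negative on it and separate the points of $U'$. So $A\oplus A'$ is the cone over a reducible properly convex domain.

Put $g_n(u,u')=(u,nu')$. If $(u_n,u_n')\in K$ and $(u_n,nu_n')\to(a,a')$ along a subsequence, then $a'\in A'$, and $a\in A$ because $u_n'\to0$. Conversely, if $a\in A$ and $(u,u')\in K$, then $(a,u')$ is the limit of the vectors $g_n(a+u/n,u'/n)\in g_nK$. Hence $g_nK\to A\oplus A'$. By the consequence of Theorem \ref{thm:benzecri} noted above, $\Omega$ is reducible, a contradiction.
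\end{proof}

\subsection{Tori and cusps}

A \textit{virtual torus} is a manifold finitely covered by a torus, and \textit{incompressible} means $\pi_1$-injective. When $\Gamma$ has torsion, manifolds, covers and fundamental groups are taken in the orbifold sense.

\begin{definition}[\cite{BCL,Bobb,CLT}]\label{def:cusp}
A \textit{cusp} is a properly convex projective manifold $C\cong\partial C\times[0,\infty)$ whose holonomy is virtually abelian and whose boundary is compact and strictly convex. It has \textit{type $d$} if its holonomy is virtually diagonalizable. A \textit{cusped convex projective manifold} is a quotient of a properly convex domain which consists of a compact manifold with boundary and finitely many cusps.
\end{definition}

The models for type $d$ cusps in \cite[Section 1]{BCL} are the sets
\begin{equation}\label{eq:model}
\{x\in(0,\infty)^d \mid x_1^{a_1}\cdots x_d^{a_d}\geq1\},\qquad a_1,\dots,a_d>0.
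\end{equation}
They are properly convex, with smooth and strictly convex boundary, because they lie in a simplex and $\sum a_i\log x_i$ is strictly concave.

\section{Structure of flats}

A flat $F$ spans a hyperplane $H$. It is open and closed in $H\cap\Omega$, so $F=H\cap\Omega$ and $\partial F=H\cap\partial\Omega$.

\subsection{Frames}

\begin{definition}
A \textit{frame} is a tuple $(v_i,\alpha_i)_{i=1}^d$ with $v_i\in K$, $\alpha_i\in K^*$ and $\alpha_i(v_j)=\delta_{ij}$, whose \textit{center} $c=v_1+\dots+v_d$ lies in $\inter K$.
\end{definition}

Given a frame, the simplex $F=\{[\sum x_iv_i]\mid x_1,\dots,x_d>0\}$ is a flat. Indeed, $\sum x_iv_i$ lies in $(\min x_i)c+K\subset\inter K$, while every point of $\partial F$ is killed by some $\alpha_i$. We call $(v_i,\alpha_i)$ a frame \textit{of} $F$.

\begin{lemma}\label{lem:frames}
If $c\in\inter K$ lies over a point of a flat $F$, then $F$ has a frame with center $c$. The set of all frames with center in a given compact subset of $\inter K$ is compact.
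\end{lemma}

\begin{proof}
Lift the vertices of $F$ to vectors $v_i\in K$ with sum $c$. Since $c-v_i\in\partial K$, it is killed by a non-zero $\alpha_i\in K^*$. Then $\alpha_i(v_j)=0$ for $j\neq i$, and $\alpha_i(v_i)=\alpha_i(c)>0$ can be scaled to $1$.

The frames with center in a given compact set are defined by closed conditions. The $v_i$ are bounded because they have bounded sum and lie in a closed convex cone containing no line. The $\alpha_i$ are bounded because they equal $1$ at the center and are non-negative on a ball of fixed radius around it.
\end{proof}

\subsection{Segments meeting a flat}

The facts in this subsection are known from \cite[Section 3]{Bobb}, and from \cite{Benoist} when $d=3$. With frames they can be read off from Lemma \ref{lem:count}.

\begin{lemma}\label{lem:incidence}
Let $(v_i,\alpha_i)$ be a frame of $F$.
\begin{enumerate}
\item A non-zero $w\in K$ lies over $\partial F$ if and only if $\alpha_i(w)=0$ for some $i$.
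\item If $\beta\in K^*$ and $\beta(v_i)=0$ for some $i$, then $\beta=\sum_j\beta(v_j)\alpha_j$.
\item A segment in $\partial\Omega$ is either disjoint from $\partial F$ or contained in it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha_i(w)=0$, apply Lemma \ref{lem:count} to $X=\{w\}\cup\{v_j\}_{j\neq i}$ and $Y=\{\alpha_i\}$. It shows that $w$ is a combination of the $v_j$ with $j\neq i$. The coefficients are $\alpha_j(w)\geq0$, so $[w]\in\partial F$. The converse is clear.

(2) We may assume $\beta\neq0$. Apply Lemma \ref{lem:count} to $X=\{v_i\}$ and $Y=\{\beta\}\cup\{\alpha_j\}_{j\neq i}$. It shows that $\beta$ is a combination of the $\alpha_j$, and the coefficients are $\beta(v_j)$.

(3) Some non-zero $\beta\in K^*$ vanishes on the segment. If the segment meets $\partial F$, then $\beta$ kills some $v_i$, so by (2) it is a non-negative combination of the $\alpha_j$. Any $\alpha_j$ with positive coefficient vanishes on the segment, and (1) applies.
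\end{proof}

\begin{corollary}\label{cor:disjoint}
Distinct flats have disjoint closures.
\end{corollary}

\begin{proof}
Suppose $\overline F$ meets $\overline{F'}$. The hyperplane $H$ spanned by $F$ meets the simplex $\overline{F'}$, so it meets one of its closed edges. As $d\geq3$, these edges lie in $\partial\Omega$, and so that edge meets $H\cap\partial\Omega=\partial F$. The union of the edges is connected, so by Lemma \ref{lem:incidence}(3) they all lie in $\partial F$. Thus $F'$ spans $H$, and $F'=F$.
\end{proof}

\section{Discreteness of the set of flats}

\subsection{The cross-ratio bound}

A frame of $F$ defines a projection $[w]\mapsto[\sum\alpha_i(w)v_i]$ from $\overline\Omega\setminus\partial F$ to $F$. In geometric terms, the next proposition says that segments in $\partial\Omega\setminus\partial F$ have projections of uniformly bounded Hilbert length. The idea is to center the frame at the projection of one endpoint. That endpoint then cannot approach $\partial F$, and by Lemma \ref{lem:incidence}(3) neither can the other.

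\begin{proposition}\label{prop:bound}
There is a constant $L$, depending only on $\Omega$, with the following property. If $f=(v_i,\alpha_i)$ is a frame of a flat $F$, and $w,w'\in K$ are non-zero vectors with $w+w'\in\partial K$ and $[w]\notin\partial F$, then
\begin{equation}\label{eq:bound}
\alpha_1(w)\,\alpha_2(w')\leq L\,\alpha_2(w)\,\alpha_1(w').
\end{equation}
\end{proposition}

\begin{proof}
Call such a triple $(f,w,w')$ \textit{admissible}. By parts (1) and (3) of Lemma \ref{lem:incidence}, all the numbers $\alpha_i(w)$ and $\alpha_i(w')$ are positive. So
\[
\rho(f,w,w')=\frac{\alpha_1(w)\,\alpha_2(w')}{\alpha_2(w)\,\alpha_1(w')}
\]
is a continuous function on the set of admissible triples.

Fix a compact set $D\subset\inter K$ whose image in $\Omega$ meets every $\Gamma$-orbit. We normalize an admissible triple in three steps, each of which preserves admissibility and the value of $\rho$. First replace $(v_i,\alpha_i)$ by $(t_iv_i,\alpha_i/t_i)$, where $t_i=\alpha_i(w)$. Next apply to the whole triple a linear automorphism of $K$ which moves the center into $D$. Finally scale $w$ and $w'$ to unit vectors. The result lies in the set $Z$ of all triples, consisting of a frame centered in $D$ and two unit vectors $w,w'\in K$, such that
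\[
w+w'\in\partial K\qquad\text{and}\qquad\alpha_1(w)=\dots=\alpha_d(w).
\]

The set $Z$ is compact by Lemma \ref{lem:frames}. Every triple in $Z$ is admissible, because at a point of $\partial F$ some of the $\alpha_i$ vanish and some do not. So $\rho$ is bounded on $Z$, and hence on all admissible triples.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:finite}
A compact subset of $\Omega$ meets only finitely many flats.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{lem:frames} gives distinct flats $F_n$ with frames converging to a frame $(v_i,\alpha_i)$ of a flat $F$. We may assume $F_n\neq F$ for all $n$. Let $w_n\to v_1$ and $w_n'\to v_2$ be the first two vectors in the frame of $F_n$. Then $w_n+w_n'\in\partial K$ since $d\geq3$, and $[w_n]\notin\partial F$ by Corollary \ref{cor:disjoint}. So \eqref{eq:bound} holds for $w_n$ and $w_n'$, and in the limit it reads $1\leq0$.
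\end{proof}

The passage from local finiteness to compact quotients is standard; compare \cite{HK,IZ-actions}.

\begin{corollary}\label{cor:cocompact}
There are finitely many $\Gamma$-orbits of flats, and $\Gamma_F\backslash F$ is compact for every flat $F$. There is an $\epsilon>0$ such that distinct flats are at Hilbert distance at least $2\epsilon$.
\end{corollary}

\begin{proof}
Let $Q\subset\Omega$ be compact with $\Gamma Q=\Omega$. Every orbit contains one of the finitely many flats meeting $Q$. Let $\gamma_1F,\dots,\gamma_kF$ be the translates of $F$ which meet $Q$. Given $x\in F$, choose $\gamma\in\Gamma$ with $\gamma x\in Q$. Then $\gamma F=\gamma_jF$ for some $j$, and $\gamma_j^{-1}\gamma\in\Gamma_F$ moves $x$ into the compact set $F\cap\bigcup_i\gamma_i^{-1}Q$.

For the last claim, any two points at distance at most $1$ can be moved together into the closed $1$-neighborhood of $Q$. The flats meet that neighborhood in finitely many disjoint compact sets, and these are a positive distance apart.
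\end{proof}

\section{Decomposition of the quotient}

\subsection{Neighborhoods of flats}

We now give a formula for Bobb's standard neighborhoods. In the proof, $[v_0]$ is the pseudo-dual point of \cite{Bobb}, and the positivity of the exponents $a_i$ is a form of Choi's middle eigenvalue condition (see \cite[Section 5]{BDL}).

\begin{proposition}\label{prop:cusp}
Let $F$ be a flat and $\epsilon>0$. Then $\Gamma_F\backslash F$ is a virtual $(d-1)$-torus. Moreover, the open $\epsilon$-neighborhood of $F$ in $\Omega$ contains a closed $\Gamma_F$-invariant tubular neighborhood $N$ of $F$ such that $\Gamma_F\backslash(N\setminus F)$ consists of one or two cusps of type $d$.
\end{proposition}

\begin{proof}
Take a frame $(v_i,\alpha_i)$ of $F$, and let $v_0$ span the line $\bigcap_i\ker\alpha_i$, so that $v_0,\dots,v_d$ is a basis of $V$. By Lemma \ref{lem:incidence}(2), $\ker\alpha_i$ is the only supporting hyperplane containing all the $v_j$ with $1\leq j\leq d$ and $j\neq i$. So $\Gamma_F$ permutes these hyperplanes and fixes $[v_0]$. Lift each $g\in\Gamma_F$ to the unique linear map which preserves $K$ and satisfies $gv_0=\pm v_0$. On
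\[
P=\{x=x_1v_1+\dots+x_dv_d\mid x_1,\dots,x_d>0\},
\]
this lift acts as a positive diagonal matrix times a permutation matrix. The elements which fix $v_0$ and have trivial permutation form a diagonal normal subgroup $\Lambda$ of finite index in $\Gamma_F$.

The coordinates $u_i=\log x_i$ identify $P$ with $\R^d$, the flat $F$ with $\R^d/\R(1,\dots,1)$, and $\Lambda$ with a group of translations of $\R^d$. This group is torsion-free and acts properly and cocompactly on $F$ (Corollary \ref{cor:cocompact}), so it projects isomorphically to a lattice in $\R^d/\R(1,\dots,1)$. Hence $\Lambda\cong\Z^{d-1}$ and $\Lambda\backslash F$ is a torus, which proves the first claim. It also follows that $\Lambda$ spans a hyperplane $\{\sum a_iu_i=0\}$ with $\sum a_i=1$. Define
\[
h(x)=x_1^{a_1}\cdots x_d^{a_d},\qquad x\in P.
\]
This function is $\Lambda$-invariant and homogeneous of degree one. As $\Lambda$ is normal, the permutation part of any $g\in\Gamma_F$ preserves the hyperplane, and so fixes $(a_1,\dots,a_d)$. Thus $h\circ g$ is a positive constant times $h$. The constant is $1$, since a power of $g$ lies in $\Lambda$.

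The formula
\[
\Phi([x],s)=[x+s\,h(x)v_0]
\]
therefore defines a $\Gamma_F$-equivariant diffeomorphism from $F\times\R$ onto an open subset of $\RP^d$, where $\Gamma_F$ acts on $\R$ by the sign with which it acts on $v_0$. We have $\Phi(y,0)=y$, and $\Gamma_F$ is cocompact on $F$. So for small $\delta>0$ the set $N=\Phi(F\times[-\delta,\delta])$ lies in the open $\epsilon$-neighborhood of $F$ in $\Omega$. It is closed in $\Omega$, being the $\Gamma_F$-orbit of a compact set.

We claim that every $a_i$ is positive. Suppose, say, that $a_1\leq0$. For $0<t\leq1$ the vector $x=tv_1+v_2+\dots+v_d$ has $h(x)\geq1$, so $[x+\delta v_0]\in N\subset\Omega$. Letting $t\to0$ gives a point of $\overline\Omega$ which is killed by $\alpha_1$ and is not in the hyperplane of $F$. This contradicts Lemma \ref{lem:incidence}(1).

In the affine charts $x\mapsto[x\pm\delta v_0]$, each of the two components of $N\setminus F$ is now exactly the model \eqref{eq:model}. The subgroup $G\leq\Gamma_F$ preserving each component contains $\Lambda$, and the quotient of either component by $G$ is diffeomorphic to $(G\backslash F)\times(0,\delta]$. This quotient is a cusp of type $d$.
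\end{proof}

\subsection{The main theorem}

\begin{theorem}[Bobb \cite{Bobb}]\label{thm:main}
Suppose $\Gamma$ divides an irreducible properly convex domain $\Omega\subset\RP^d$, with $d\geq3$. Then $\F$ is locally finite in $\Omega$, and so is discrete in the geometric topology. The flats project to finitely many disjoint, embedded, incompressible virtual $(d-1)$-tori in $M=\Gamma\backslash\Omega$. If $\F\neq\emptyset$, then every component of $\Omega\setminus\bigcup\F$, modulo its stabilizer, is a cusped convex projective manifold, all of whose cusps have type $d$.
\end{theorem}

\begin{proof}
Local finiteness is Corollary \ref{cor:finite}. By Corollary \ref{cor:disjoint}, each map $\Gamma_F\backslash F\to M$ is injective, and flats in different orbits have disjoint images. By Corollary \ref{cor:cocompact} and Proposition \ref{prop:cusp}, there are finitely many images and each is a compact embedded virtual torus. Since $F$ and $\Omega$ are contractible, the induced map on fundamental groups is the inclusion $\Gamma_F\to\Gamma$, which gives incompressibility.

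Take $\epsilon$ from Corollary \ref{cor:cocompact}. Choose a neighborhood $N_F$ as in Proposition \ref{prop:cusp} for one flat in each orbit, and set $N_{\gamma F}=\gamma N_F$. These neighborhoods are pairwise disjoint, so they descend to finitely many disjoint compact tubular neighborhoods $\Gamma_F\backslash N_F$ in $M$. Removing the open sets $p(\inter N_F)$ from $M$ leaves a compact manifold with boundary. We recover $M\setminus p(\bigcup\F)$ from it by attaching the finitely many type $d$ cusps that make up the sets $\Gamma_F\backslash(N_F\setminus F)$. So each component of $M\setminus p(\bigcup\F)$ consists of a compact manifold with boundary and finitely many such cusps.

Finally, let $W$ be a component of $\Omega\setminus\bigcup\F$. It is open by local finiteness. Any two of its points lie on the same side of every flat, so the segment joining them lies in $W$. Thus $W$ is a properly convex domain. Its quotient $\Gamma_W\backslash W=p(W)$ is a component of $M\setminus p(\bigcup\F)$, and therefore satisfies Definition \ref{def:cusp}.
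\end{proof}

\section{A further question}

The proof of Corollary \ref{cor:finite} uses only the cocompactness of $\Gamma$, and not its discreteness. Because it rests on compactness, it gives no value for the constant $L$ of Proposition \ref{prop:bound}. Can $L$ be estimated in terms of $d$ and the geometry of $M$? It would also be interesting to know how the best constant varies as the projective structure on $M$ is deformed, for instance in the examples of \cite{BDL,Benoist}.

\end{document}
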